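\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the averaging principle for a fast system with multiple invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freidlin and Koralov showed that if the fast Markov chain in a fast-slow system splits into two ergodic classes as the slow variable crosses a point, then the averaged motion lives on a graph. We give a short proof of their result, both with and without diffusion in the slow variable. One elementary lemma on linear ODEs yields the averaged drift on the edges, the branching probabilities, and the gluing condition at the vertex. The transition rates are not required to degenerate at a common rate.
\end{abstract}

\section{Introduction} \label{intro}

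Let $z^\varepsilon_t$ be a real-valued process governed by the equation
\begin{equation} \label{slow}
d z^\varepsilon_t = v(\xi^\varepsilon_t, z^\varepsilon_t)\, dt + \varkappa\, dW_t, \qquad 0 < \varepsilon \ll 1,
\end{equation}
where $W_t$ is a Wiener process, $\varkappa$ is $0$ or $1$, and $\xi^\varepsilon_t \in \{1,\dots,n\}$ jumps from $i$ to $j$ at the rate $q_{ij}(z^\varepsilon_t)/\varepsilon$. If the chain with rates $q_{ij}(z)$ is ergodic for every $z$, the limit of $z^\varepsilon_t$ is found by averaging $v$ over the invariant distribution (see \cite{FW}, Chapter 7). Suppose instead that the chain is ergodic for $z<0$ and has two ergodic classes for $z \geq 0$. To the right of the origin, the limit must then record the class of $\xi^\varepsilon_t$, so its state space is a graph with three edges. Freidlin and Koralov \cite{FK} proved convergence to a process on this graph. For $\varkappa = 0$, the limit makes one random choice at the vertex. For $\varkappa=1$, it is a diffusion with a gluing condition. These are Theorems 5.2 and 5.4 of \cite{FK} (all references are to the arXiv version).

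The proofs in \cite{FK} invoke classical averaging inside the edges and study a $\delta$-neighborhood of the vertex separately. For $\varkappa=0$, this is done by a perturbation analysis of a matrix with a double eigenvalue. For $\varkappa=1$, the trajectory is cut by two sequences of stopping times, the number of pieces is estimated, and the exit distribution from the neighborhood is computed.

Here we dispense with these steps and treat the vertex together with all the other points. Lemma~\ref{main} says that a function with zero averages is averaged out by a fast chain whose parameter follows a prescribed continuous path. For $\varkappa=0$, we apply it with $z$ in the role of time. For $\varkappa=1$, the It\^o--Tanaka formula expresses the entire error in the limiting martingale problem as one integral with respect to $dt + dL_t$, where $L_t$ is the local time at the origin. The definition of the averaged drift and the gluing condition say exactly that the integrand has zero averages, so the lemma applies again. No averaging theorem is quoted. We rely only on the ergodic theorem for finite Markov chains, the Girsanov theorem, the basic properties of Brownian local time, and uniqueness for the martingale problem of a Feller generator.

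Several ingredients have appeared before. The rates $q_{ij}(z)/v(i,z)$ that we use for $\varkappa=0$ come from \cite{FK}. So does the idea of removing the drift and conditioning on the Brownian path, which is used near the vertex in the proof of Lemma 5.6 there. That proof also states, without an argument, a version of the case $w_t=0$ of our lemma. Freezing the generator and then following the masses of the classes is a familiar method for chains with two time scales (\cite{KYZ}, \cite{YZ}). The gluing condition appears as the coefficient of a local time in the It\^o formula on graphs of Freidlin and Sheu \cite{FS}.

Finally, let us mention some related problems. Diffusions on graphs were obtained as limits of processes with fast transmutations in \cite{FW93}, and fast switching localized near an interface is studied in \cite{Mar}. Averaging of a fast chain against boundary local time is considered in \cite{AC}. The case of several ergodic classes that do not depend on the slow variable is treated in \cite{GOPS}.

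\section{The fast-slow system} \label{system}

Let $M = \{1,\dots,n\} \times \mathbb{R}$, $R_1 = \{1,\dots,m\}$, and $R_2 = \{m+1,\dots,n\}$, where $1 \leq m<n$. Let $Q(z)$ be the matrix with zero row sums and off-diagonal entries $q_{ij}(z) \geq 0$. Distributions on $\{1,\dots,n\}$ are written as rows, and functions as columns. Our first assumption is the following.

\medskip
\noindent (A1) The functions $q_{ij}$, $i \neq j$, are continuous, and $q_{ij}(z)>0$ if and only if $z<0$ or $i$ and $j$ lie in the same class $R_l$.
\medskip

Thus $Q(z)$ has a unique invariant distribution $\mu(z)$ for $z<0$. For $z \geq 0$ and $l=1,2$, it has a unique invariant distribution $\mu^l(z)$ concentrated on $R_l$, and $\mu^l_i(z)>0$ for $i \in R_l$. By uniqueness, these distributions are continuous in $z$. We make two more assumptions.

\medskip
\noindent (A2) The limit $\pi = \lim_{z \uparrow 0} \mu(z)$ exists, and $\overline{\pi}_l = \sum_{i \in R_l} \pi_i > 0$ for $l=1,2$.

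\medskip
\noindent (A3) The functions $v(i,\cdot)$ are Lipschitz continuous, and are positive if $\varkappa=0$. All the coefficients are independent of $z$ near $-\infty$ and near $+\infty$.
\medskip

We put $V = \sup |v|$. Since $\pi Q(0)=0$, we have
\begin{equation} \label{pi}
\pi = \overline{\pi}_1 \mu^1(0) + \overline{\pi}_2 \mu^2(0).
\end{equation}

The assumptions of \cite{FK} include (A1) and (A3). In place of (A2), it is required there that $q_{ij}(z) - q_{ij}(0) \sim \overline{q}_{ij}\varphi(z)$ as $z \uparrow 0$, with constants $\overline{q}_{ij}>0$ and a common function $\varphi>0$. This implies (A2). Indeed, each limit point of $\mu(z)$ is invariant for $Q(0)$, so it equals $\lambda\mu^1(0) + (1-\lambda)\mu^2(0)$ for some $\lambda$. Under $\mu(z)$, the flux from $R_1$ to $R_2$ equals the flux from $R_2$ to $R_1$. Dividing this equality by $\varphi(z)$ and passing to the limit gives
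\[
\lambda \sum_{i \in R_1,\, j \in R_2} \mu^1_i(0)\, \overline{q}_{ij} = (1-\lambda) \sum_{i \in R_2,\, j \in R_1} \mu^2_i(0)\, \overline{q}_{ij}.
\]
Both sums are positive, so $\lambda$ is determined uniquely and lies in $(0,1)$.

We realize the process $X^\varepsilon_t = (\xi^\varepsilon_t, z^\varepsilon_t)$, starting at $x = (i_0,z_0) \in M$, by thinning. Take $\Lambda > \sup_{i,z}|Q_{ii}(z)|$. Let $N$ be a Poisson clock of rate $\Lambda/\varepsilon$ whose rings carry independent uniformly distributed marks, all independent of $W$. Between the rings, $\xi^\varepsilon_t$ is constant and $z^\varepsilon_t$ solves (\ref{slow}). At a ring, $z^\varepsilon_t$ does not change, and the mark is used to move $\xi^\varepsilon_t$ by one step of the stochastic matrix $\mathrm{Id} + Q(z^\varepsilon_t)/\Lambda$. This produces the jump rates $q_{ij}(z^\varepsilon_t)/\varepsilon$.

In this construction, $\xi^\varepsilon$ is a function of $N$ and of the path $z^\varepsilon$. If a non-random continuous path $w$ is substituted for $z^\varepsilon$, the same function gives the time-inhomogeneous Markov chain with generator $Q(w_t)/\varepsilon$. We denote its transition matrices by $P^\varepsilon_w(s,t)$.

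\section{The limiting process} \label{limit}

The graph $S$ consists of the edges $I_0 = \{0\}\times(-\infty,0]$ and $I_l = \{l\}\times[0,\infty)$, $l=1,2$, with their endpoints glued into a vertex $O$. It carries the path metric. For $l=1,2$, let $\rho_l$ be the natural isometry of $\mathbb{R}$ onto $I_0 \cup I_l$, that is, $\rho_l(z) = (0,z)$ for $z \leq 0$ and $\rho_l(z) = (l,z)$ for $z \geq 0$. Define
\[
h(i,z) = \rho_l(z) \quad {\rm for}~~ i \in R_l, \qquad\quad Y^\varepsilon_t = h(X^\varepsilon_t).
\]
The class of $\xi^\varepsilon_t$ can change only when $z^\varepsilon_t<0$, where $\rho_1=\rho_2$. Hence $Y^\varepsilon_t$ has continuous trajectories. The averaged drift is the function on $S \setminus \{O\}$ given by
\[
\overline{v}(0,z) = \sum_i \mu_i(z) v(i,z), \qquad \overline{v}(l,z) = \sum_i \mu^l_i(z) v(i,z), \quad l=1,2.
\]

For $\varkappa=0$, the limiting process $Y_t$ moves with speed $\overline{v}$ along one of the lines $I_0 \cup I_l$:
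\begin{equation} \label{lim0}
Y_t = \rho_\ell(\theta_\ell^{-1}(t)), \qquad {\rm where} \quad \theta_l(z) = \int_{z_0}^z \frac{du}{\overline{v}(\rho_l(u))}.
\end{equation}
If $z_0<0$, the label $\ell$ is random and takes the value $l$ with probability
\[
p_l = \frac{\sum_{i \in R_l} \pi_i v(i,0)}{\sum_{i=1}^n \pi_i v(i,0)}, \qquad l=1,2.
\]
If $z_0 \geq 0$, then $\ell$ is determined by $i_0 \in R_\ell$. (For $z_0=0$, the statement in \cite{FK} has to be read in this way too, since $\xi^\varepsilon_t$ then never leaves its initial class.)

For $\varkappa=1$, let $Af = \frac{1}{2} f'' + \overline{v} f'$ inside the edges, the derivatives being taken in $z$. Let $C_0(S)$ be the space of continuous functions vanishing at infinity. A function $f \in C_0(S)$ belongs to $\mathcal{D}(A)$ if it is twice differentiable inside the edges, $Af$ extends to an element of $C_0(S)$, and the one-sided derivatives at $O$ exist and satisfy
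\begin{equation} \label{glue}
f'(0,0) = \overline{\pi}_1 f'(1,0) + \overline{\pi}_2 f'(2,0).
\end{equation}
As in \cite{FK}, $Y_t$ is defined to be the continuous Feller process with generator $A$ that starts at $h(x)$. This is the usual construction of a diffusion on a graph (see \cite{FW93} and Chapter 8 of \cite{FW}).

Note that, for $f \in \mathcal{D}(A)$, each unit interval of an edge contains a point where $|f'| \leq 2\sup|f|$. Since $f'' = 2Af - 2\overline{v}f'$, the Gronwall inequality shows that $f'$ and $f''$ are bounded.

\section{A lemma on time-inhomogeneous Markov chains} \label{chains}

Only (A1) and (A2) are used in this section. For a function $g$ on $M$, let $g(z)$ be the column with entries $g(i,z)$. We call $g$ {\it centered} if
\[
\mu(z) g(z) = 0 ~~ (z<0), \qquad \pi g(0) = 0, \qquad \mu^1(z) g(z) = \mu^2(z) g(z) = 0 ~~ (z>0).
\]
The symbol $|\cdot|$ stands for the $l^1$-norm of a row, the maximum norm of a column, and the largest $l^1$-norm of a row of a matrix.

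\begin{lemma} \label{main}
Let $g$ be centered, let $s<t$, and let $w:[s,t]\to\mathbb{R}$ be continuous. If $w_t=0$, assume also that $w$ takes negative values arbitrarily close to $t$. Then
\[
\lim_{\varepsilon \downarrow 0} P^\varepsilon_w(s,t)\, g(w_t) = 0.
\]
\end{lemma}

\begin{proof}
Let $\nu_u$ be a fixed row of $P^\varepsilon_w(s,u)$. It is a probability vector, and $\varepsilon \dot{\nu}_u = \nu_u Q(w_u)$. Put $Q_* = Q(w_t)$. Let $\Pi$ be the matrix whose $i$-th row is the invariant distribution of $Q_*$ on the ergodic class containing $i$. Then $e^{\tau Q_*}\Pi = \Pi$, and the ergodic theorem for finite chains gives $|e^{\tau Q_*} - \Pi| \leq Ce^{-c\tau}$ for $\tau \geq 0$, with some $C,c>0$. For $0<2\delta \leq t-s$ and $u \in [t-\delta,t]$, variation of constants yields
\[
\nu_u = \nu_{u-\delta}\, e^{\delta Q_*/\varepsilon} + \frac{1}{\varepsilon}\int_{u-\delta}^u \nu_r \big(Q(w_r) - Q_*\big) e^{(u-r)Q_*/\varepsilon}\, dr.
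\]
Multiplying by $\mathrm{Id} - \Pi$ on the right, we get
\[
|\nu_u - \nu_u\Pi| \leq Ce^{-c\delta/\varepsilon} + \frac{C}{c} \max_{t-2\delta \leq r \leq t} |Q(w_r) - Q_*|.
\]
Fix $\eta>0$. If first $\delta$ and then $\varepsilon$ are taken sufficiently small, it follows that
\begin{equation} \label{local}
|\nu_u - \nu_u \Pi| \leq \eta, \qquad u \in [t-\delta,t].
\end{equation}
If $w_t \neq 0$, then $\Pi g(w_t)=0$. Thus $|\nu_t g(w_t)| \leq \eta |g(w_t)|$, which proves the lemma in this case.

Now let $w_t=0$. It suffices to show that $\nu_t \to \pi$. Write $\mu^l = \mu^l(0)$, let $\chi$ be the indicator column of $R_1$, and let $\alpha_u = \nu_u\chi - \overline{\pi}_1$ be the excess mass of $R_1$. By (\ref{pi}),
\begin{equation} \label{split}
\nu_u = \pi + \alpha_u(\mu^1 - \mu^2) + (\nu_u - \nu_u\Pi).
\end{equation}
The column $Q(z)\chi$ vanishes for $z \geq 0$. For $z<0$, its entries are negative on $R_1$ and positive on $R_2$. Therefore the continuous function
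\[
\gamma(z) = (\mu^2 - \mu^1)Q(z)\chi = \sum_i (\mu^1_i + \mu^2_i)\,|(Q(z)\chi)_i|
\]
is positive for $z<0$, and $|Q(z)\chi| \leq C_1\gamma(z)$ for all $z$, where $1/C_1 = \min_i(\mu^1_i+\mu^2_i)$.

By (A2), we may take $\delta$ so small that $|\pi - \mu(w_u)| \leq \eta$ whenever $u \in [t-\delta,t]$ and $w_u<0$. Since $\mu(w_u)Q(w_u)=0$, this gives $|\pi Q(w_u)\chi| \leq C_1\eta\gamma(w_u)$. The same bound holds trivially if $w_u \geq 0$. Substituting (\ref{split}) into $\varepsilon\dot{\alpha}_u = \nu_u Q(w_u)\chi$ and using (\ref{local}), we obtain
\[
|\varepsilon\dot{\alpha}_u + \gamma(w_u)\alpha_u| \leq 2C_1\eta\,\gamma(w_u), \qquad u \in [t-\delta,t].
\]
The error carries the same factor $\gamma$ as the restoring term, so it does not matter how fast $\gamma$ vanishes at the origin. Using the integrating factor and $|\alpha_{t-\delta}| \leq 1$, we find
\[
|\alpha_t| \leq \exp\Big(-\frac{1}{\varepsilon}\int_{t-\delta}^t \gamma(w_u)\,du\Big) + 2C_1\eta.
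\]
The integral is positive by the assumption on $w$. Hence $\limsup_{\varepsilon\downarrow 0}|\nu_t - \pi| \leq (4C_1+1)\eta$ by (\ref{local}) and (\ref{split}). Since $\eta$ is arbitrary, $\nu_t \to \pi$.
\end{proof}

\section{Convergence of the fast-slow process}

In the proofs below, we omit the superscript $\varepsilon$ from $X^\varepsilon_t$, $\xi^\varepsilon_t$, and $z^\varepsilon_t$.

\subsection{The case without diffusion}

\begin{theorem} \label{th0}
Let $\varkappa=0$, and let {\rm (A1)--(A3)} hold. For every initial point $x \in M$, the process $Y^\varepsilon_t$ converges in distribution in $C([0,\infty),S)$, as $\varepsilon \downarrow 0$, to the process {\rm (\ref{lim0})}.
\end{theorem}

\begin{proof}
Since $\inf v>0$, the process $z_t$ visits each level $z \geq z_0$ at a unique time $\tau(z)$. Put $\zeta_z = \xi_{\tau(z)}$. While $\xi_t=i$, we have $dt = dz/v(i,z)$, so the rate of jumps to $j$ per unit of $z$ is $q_{ij}(z)/(\varepsilon v(i,z))$. Thus $\zeta_z$ is a Markov chain in the time $z$ with generator $\hat{Q}(z)/\varepsilon$, where $\hat{Q}_{ij}(z) = Q_{ij}(z)/v(i,z)$. Let $\hat{P}^\varepsilon(a,b)$ be its transition matrices.

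The invariant distributions of $\hat{Q}(z)$ are obtained from those of $Q(z)$ by multiplying the $i$-th entry by $v(i,z)$ and normalizing. Hence $\hat{Q}$ satisfies (A1) and (A2), with $p_l$ in place of $\overline{\pi}_l$, and the bounded function
\[
g(i,z) = \frac{1}{v(i,z)} - \frac{1}{\overline{v}(h(i,z))} \quad (z \neq 0), \qquad g(i,0) = \mathbf{1}_{R_1}(i) - p_1,
\]
is centered for $\hat{Q}$. Lemma~\ref{main}, applied to $\hat{Q}$ and the path $w_u=u$, gives
\begin{equation} \label{hat}
\lim_{\varepsilon\downarrow 0}\hat{P}^\varepsilon(a,b)\,g(b) = 0, \qquad z_0 \leq a<b.
\end{equation}

Let $\ell = \ell^\varepsilon$ be the label of the class containing $\zeta_{\max(z_0,0)}$. Then $Y^\varepsilon_t = \rho_\ell(z_t)$ for all $t$. If $z_0 \geq 0$, then $i_0 \in R_\ell$. If $z_0<0$, then (\ref{hat}) with $a=z_0$ and $b=0$ says that $\mathrm{P}(\ell=1) \to p_1$. So the label has the required limiting distribution, and it remains to compare $z_t$ with $\theta_\ell^{-1}(t)$.

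Let $\Delta(z) = \tau(z) - \theta_\ell(z) = \int_{z_0}^z g(\zeta_u,u)\,du$. By the Markov property, (\ref{hat}), and bounded convergence,
\[
\mathrm{E}\,\Delta(z)^2 \leq 2\sup|g| \iint_{z_0<a<b<z} |\hat{P}^\varepsilon(a,b)\,g(b)|\, da\, db \to 0.
\]
As $\Delta$ has the Lipschitz constant $\sup|g|$, it tends to zero in probability uniformly on bounded intervals. Finally, $t - \theta_\ell(z_t) = \Delta(z_t)$, and $\theta_\ell^{-1}$ has the Lipschitz constant $V$. Therefore, for each $T>0$,
\[
\sup_{t \leq T}|z_t - \theta_\ell^{-1}(t)| \leq V \sup_{z_0 \leq z \leq z_0+VT}|\Delta(z)| \to 0 \quad \mbox{in probability}. \qedhere
\]
\end{proof}

\subsection{The case with diffusion}

We recall two standard results. The first concerns a Feller process on $S$ with generator $A$. If $Z_t$ is a continuous process with the same initial point, and $f(Z_t) - \int_0^t Af(Z_u)\,du$ is a martingale for each $f \in \mathcal{D}(A)$, then $Z$ has the law of that Feller process (\cite{EK}, Chapter 4, Theorem 4.1).

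The second concerns the local time at zero of a Brownian motion $B_t$ (\cite{RY}, Chapter VI, Section 1). Almost surely, for all $t$, it is given by
\begin{equation} \label{lt}
L_t = \lim_{\eta \downarrow 0} \frac{1}{\eta}\int_0^t \mathbf{1}_{(-\eta,0)}(B_u)\,du.
\end{equation}
It is continuous, non-decreasing, and square integrable. The measure $dL_t$ is carried by the zero set of $B$, which has Lebesgue measure zero. If $F$ is continuous on $\mathbb{R}$ and has two bounded continuous derivatives on $\mathbb{R}\setminus\{0\}$, then the It\^o--Tanaka formula reads
\begin{equation} \label{tanaka}
dF(B_t) = F'(B_t)\,dB_t + \tfrac{1}{2}F''(B_t)\,dt + \tfrac{1}{2}\big(F'(0+) - F'(0-)\big)\,dL_t.
\end{equation}

\begin{theorem} \label{th1}
Let $\varkappa=1$, and let {\rm (A1)--(A3)} hold. For every initial point $x \in M$, the process $Y^\varepsilon_t$ converges in distribution in $C([0,\infty),S)$, as $\varepsilon \downarrow 0$, to the diffusion with generator $A$ that starts at $h(x)$.
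\end{theorem}

\begin{proof}
The process $z_t - W_t$ has the Lipschitz constant $V$, and the distance between $Y^\varepsilon_s$ and $Y^\varepsilon_t$ is at most twice the oscillation of $z$ on $[s,t]$. Hence the laws of $Y^\varepsilon$ are tight. Let $f \in \mathcal{D}(A)$ and $0 \leq s<T$. Let $H$ be a continuous functional of $(Y^\varepsilon_u)_{u \leq s}$ with $|H| \leq 1$. It suffices to prove that
\begin{equation} \label{goal}
\mathcal{E}^\varepsilon := \mathrm{E}\Big[H\Big(f(Y^\varepsilon_T) - f(Y^\varepsilon_s) - \int_s^T Af(Y^\varepsilon_u)\,du\Big)\Big] \to 0 \quad {\rm as}~~\varepsilon \downarrow 0.
\end{equation}
Indeed, the expression in the square brackets is a bounded continuous functional of $Y^\varepsilon$, so (\ref{goal}) implies that every limit point solves the martingale problem for $A$.

We first remove the drift. Let $\mathcal{G}_t$ be generated by $(W_u)_{u \leq t}$ and the entire marked clock $N$. Then $X_t$ is adapted, and $W_t$ is a $\mathcal{G}_t$-Wiener process. Put
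\[
D_t = \exp\Big(\int_0^t v(X_u)\,dz_u - \frac{1}{2}\int_0^t v^2(X_u)\,du\Big), \qquad d\tilde{\mathrm{P}} = D_T^{-1}\,d\mathrm{P},
\]
and let $\|\cdot\|$ be the norm in $L^2(\tilde{\mathrm{P}})$. By the Girsanov theorem, under $\tilde{\mathrm{P}}$ the process $z_t$, $t \leq T$, is a $\mathcal{G}_t$-Brownian motion starting at $z_0$. Moreover, $D_t$ is a $\tilde{\mathrm{P}}$-martingale with $\|D_t\| \leq C_2 := e^{V^2T/2}$. The clock $N$ is $\mathcal{G}_0$-measurable, so under $\tilde{\mathrm{P}}$ it keeps its law and is independent of $z$. By the last paragraph of Section~\ref{system}, conditionally on the whole path $(z_t)_{t \leq T}$, the process $\xi_t$ is therefore a Markov chain under $\tilde{\mathrm{P}}$, with transition matrices $P^\varepsilon_z$.

Let $L_t$ be the local time of $z_t$ at zero, and let $K_t = t + L_t$. Between consecutive rings of the clock, we apply (\ref{tanaka}) to $F = f\circ\rho_l$, where $R_l$ is the current class of $\xi_t$. Since $f(Y^\varepsilon_t)$ does not jump at the rings, summation gives
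\[
f(Y^\varepsilon_T) - f(Y^\varepsilon_s) - \int_s^T Af(Y^\varepsilon_u)\,du = \int_s^T f'(Y^\varepsilon_u)\,dW_u + \int_s^T g(X_u)\,dK_u,
\]
where, for $i \in R_l$,
\[
g(i,z) = \begin{cases} \big(v(i,z) - \overline{v}(\rho_l(z))\big) f'(\rho_l(z)), & z \neq 0,\\[2pt] \frac{1}{2}\big(f'(l,0) - f'(0,0)\big), & z=0. \end{cases}
\]
The function $g$ is bounded. It is centered, by the definition of $\overline{v}$ for $z \neq 0$ and by the gluing condition (\ref{glue}) for $z=0$.

The stochastic integral contributes nothing to $\mathcal{E}^\varepsilon$. Take a partition $s=t_0<\dots<t_k=T$, and put $J_j = \int_{t_{j-1}}^{t_j} g(X_u)\,dK_u$. Then $\mathcal{E}^\varepsilon = \sum_j \mathrm{E}[HJ_j] = \sum_j \tilde{\mathrm{E}}[HD_{t_j}J_j]$, that is,
\begin{equation} \label{two}
\mathcal{E}^\varepsilon = \sum_{j=1}^k \tilde{\mathrm{E}}\big[H(D_{t_j} - D_{t_{j-1}})J_j\big] + \sum_{j=1}^k \tilde{\mathrm{E}}\big[HD_{t_{j-1}}J_j\big].
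\end{equation}
By the Cauchy--Schwarz inequality and the orthogonality of the increments of $D_t$, the absolute value of the first sum is at most
\[
C_2\sup|g|\,\Big(\tilde{\mathrm{E}}\sum_{j=1}^k (K_{t_j} - K_{t_{j-1}})^2\Big)^{1/2}.
\]
This bound involves only the Wiener measure and so does not depend on $\varepsilon$. It tends to zero with the mesh of the partition, by dominated convergence, because $K_t$ is continuous and the sum of squares does not exceed $K_T \max_j (K_{t_j} - K_{t_{j-1}}) \leq K_T^2$.

It remains to show that, for a fixed partition, each term of the second sum in (\ref{two}) tends to zero as $\varepsilon \downarrow 0$. The factor $HD_{t_{j-1}}$ and the measure $dK_u$ are determined by the path $z$ and by $(\xi_u)_{u \leq t_{j-1}}$. Conditioning on these and then using the Cauchy--Schwarz inequality, we get
\begin{equation} \label{last}
\big|\tilde{\mathrm{E}}\big[HD_{t_{j-1}}J_j\big]\big| \leq C_2\,\Big\|\int_{t_{j-1}}^{t_j} |P^\varepsilon_z(t_{j-1},u)\,g(z_u)|\,dK_u\Big\|.
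\end{equation}
The norm on the right is again computed with respect to the Wiener measure, and $\varepsilon$ enters only through $P^\varepsilon_z$. Fix a Brownian path $z$. By Lemma~\ref{main}, the integrand tends to zero at each $u>t_{j-1}$, unless $z_u=0$ and $z \geq 0$ on $[r,u]$ for some rational $r<u$. The exceptional times lie in the zero set of $z$, so they have Lebesgue measure zero. By (\ref{lt}), they also lie in the countable union of the sets $\{u>r: L_u=L_r\}$, each of which has $dL$-measure zero. Thus, for almost every path, the integrand tends to zero $dK$-almost everywhere. It is bounded by $\sup|g|$, and $\|K_T\|<\infty$. By dominated convergence, the right hand side of (\ref{last}) tends to zero. This proves (\ref{goal}) and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Anagnostakis A., Colantoni F., {\it Quantitative averaging of Markov-modulated additive functionals and Wentzell boundary homogenization}, arXiv:2610.07380, 2026.

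\bibitem{EK} Ethier S. N., Kurtz T. G., {\it Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{FK} Freidlin M., Koralov L., {\it Averaging in the case of multiple invariant measures for the fast system}, Electron. J. Probab. 26 (2021), 1--17; arXiv:2002.10019.

\bibitem{FS} Freidlin M., Sheu S.-J., {\it Diffusion processes on graphs: stochastic differential equations, large deviation principle}, Probab. Theory Related Fields 116 (2000), 181--220.

\bibitem{FW93} Freidlin M. I., Wentzell A. D., {\it Diffusion processes on graphs and the averaging principle}, Ann. Probab. 21 (1993), no. 4, 2215--2245.

\bibitem{FW} Freidlin M. I., Wentzell A. D., {\it Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GOPS} Goddard B. D., Ottobre M., Painter K. J., Souttar I., {\it On the study of slow--fast dynamics, when the fast process has multiple invariant measures}, Proc. R. Soc. A 479 (2023), no. 2278, 20230322.

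\bibitem{KYZ} Khasminskii R. Z., Yin G., Zhang Q., {\it Constructing asymptotic series for probability distributions of Markov chains with weak and strong interactions}, Quart. Appl. Math. 55 (1997), 177--200.

\bibitem{Mar} Marconi L., {\it Fast switching near a smooth interface: a curvature-universal Kirchhoff limit}, arXiv:2610.02570, 2026.

\bibitem{RY} Revuz D., Yor M., {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{YZ} Yin G. G., Zhang Q., {\it Continuous-Time Markov Chains and Applications: A Singular Perturbation Approach}, Springer, New York, 1998.

\end{thebibliography}
\end{document}
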